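\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hmargin=2.8cm,vmargin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Hd}{\mathcal{H}^{d-1}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\La}{\mathcal{L}^{\alpha}_k}
\newcommand{\LD}{\mathcal{L}^{D}_k}
\newcommand{\dS}{{\rm d}_\Sigma}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\title[Robin minimal partitions of domains and manifolds]{Robin spectral minimal partitions of domains and manifolds: existence and sharp rates in the Cheeger and Dirichlet limits}
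\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider $k$-partitions of a bounded Lipschitz domain or a compact Riemannian manifold which minimise the largest first Robin eigenvalue of the cells. Kennedy and Ribeiro proved that on metric graphs such partitions exist and interpolate between Cheeger cuts and Dirichlet minimal partitions, and conjectured the same for domains and manifolds. We prove this in every dimension and for every $k\geq2$, and we find the exact order of convergence at both ends. As the Robin parameter $\alpha$ tends to $0$, the minimal energy divided by $\alpha$ differs from the $k$-Cheeger constant by a term of exact order $\alpha$. As $\alpha\to\infty$, on smooth or convex domains and on manifolds, the minimal energy differs from its Dirichlet counterpart by a term of exact order $1/\alpha$. In both limits, minimal partitions converge along subsequences, in measure and in a Hausdorff sense.
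\end{abstract}

\maketitle

\section{Introduction}

Suppose that a domain or manifold $\Omega$ is to be divided into $k\ge2$ disjoint cells so that the worst cell is as good as possible. If a cell is judged by the ratio of its perimeter to its volume, the optimal value is the $k$-Cheeger constant $h_k$; see \cite{BoPa18}. If it is judged by its first Dirichlet eigenvalue, we obtain the spectral minimal partitions of \cite{CTV05a,HHT09}, with optimal value $\LD$. A third choice is the first eigenvalue $\lambda_1^\alpha(D)$ of the Robin problem
\[
-\Delta u=\lambda u\quad\text{in }D,\qquad \partial_\nu u+\alpha u=0\quad\text{on }\partial D,
\]
where $\alpha>0$. We call the optimal value $\La$. For a fixed smooth $D$ we have $\lambda_1^\alpha(D)/\alpha\to|\partial D|/|D|$ as $\alpha\to0$, while $\lambda_1^\alpha(D)$ tends to the Dirichlet eigenvalue as $\alpha\to\infty$. Neither limit is uniform in $D$.

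Kennedy and Ribeiro \cite{KeRi} showed that on a compact metric graph both limits nevertheless survive the optimisation. Minimal Robin partitions exist, $\La$ is continuous and strictly increasing in $\alpha$, $\La/\alpha\to h_k$ as $\alpha\to0$, $\La\to\LD$ as $\alpha\to\infty$, and the minimal partitions converge along subsequences. Their proof uses that a graph has finitely many topological types of $k$-partition, and gives no rates. They conjectured that similar results hold on smooth bounded domains and on manifolds.

The closest result in dimension $d\geq 2$ is due to Bucur, Fragal\`a and Giacomini \cite{BFG18}, who proved that the \emph{sum} of the Robin eigenvalues has a minimiser among open partitions of a Euclidean domain. The link between Robin and Cheeger partitions was used by Bucur and Fragal\`a \cite{BuFr19a,BuFr19b} in the plane, for fixed $\alpha$ and $k\to\infty$. We know of no earlier result on the Dirichlet limit of Robin minimal partitions when $d\ge2$.

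Here we prove the conjecture, allowing Lipschitz boundaries, and make it quantitative:
\begin{equation}\label{eq:intro}
c\,\alpha\le h_k-\frac{\La}{\alpha}\le\alpha\quad(\alpha\text{ small}),\qquad\qquad
\frac c\alpha\le\LD-\La\le\frac C\alpha\quad(\alpha\text{ large}).
\end{equation}
Only the last inequality needs more than a Lipschitz boundary, namely an exterior ball condition.

That inequality is the main point. To prove it we must turn a Robin minimiser, whose boundaries we do not control, into an almost equally good Dirichlet partition. We view a weighted family of Robin eigenfunctions as a discontinuous map into a star with $k$ rays, and use it as the datum of a convex problem for $H^1$ maps into the star. The solution is Lipschitz. By convexity it then also beats discontinuous competitors, if these pay a linear price for their jumps. The Robin boundary term covers this price once the eigenfunctions are lowered by $C/\alpha$. Finally, a topological argument selects weights for which all $k$ cells are good at once. Star-valued maps and the differential inequalities we use come from Conti, Terracini and Verzini \cite{CTV05a,CTV05b} and Caffarelli and Lin \cite{CaLi07}. The comparison is in the spirit of the calibrations of \cite{ABD03}.

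Our existence proof follows the scheme of \cite{BFG18}, together with the observation that only one cell need be varied at a time. The second inequality in \eqref{eq:intro} is a short argument of Cheeger type, and bounds of this kind for a single domain are known (cf.\ \cite{BuFr19a,BuFr19b}). Convergence of the partitions requires estimates which are uniform in $\alpha$: a Harnack inequality as $\alpha\to0$, and a version of the decay lemma of De Giorgi, Carriero and Leaci \cite{DCL89} as $\alpha\to\infty$.

Section~\ref{sec:cheeger} fixes the setting, and Section~\ref{sec:robin} states the main results, Theorems~\ref{thm:existence} and~\ref{thm:limit}. The uniform estimates are in Section~\ref{sec:properties}, and Theorem~\ref{thm:existence} is proved in Section~\ref{sec:existence}. Section~\ref{sec:convex} treats the convex problem, and Theorem~\ref{thm:limit} is proved in Section~\ref{sec:limit}. Two appendices contain the Lipschitz estimate and an approximation by smooth cells.

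\section{Cheeger cuts and partitions}\label{sec:cheeger}

Throughout, $M$ is a closed, connected, smooth Riemannian manifold of dimension $d\ge2$, the set $\Omega\subset M$ is open and connected with Lipschitz (possibly empty) boundary, and $k\geq2$. This covers closed manifolds, compact manifolds with boundary, and bounded Lipschitz domains in $\R^d$, which we place in a large flat torus.

Balls $B_r=B_r(x)$ are geodesic, with radius below a small constant depending on $M$. Integrals over hypersurfaces are taken with respect to $\Hd$. Constants $c,C>0$ may depend on $M$, $\Omega$, $k$ and on any parameters named, but not on $\alpha$. We refer to \cite{AFP} for $BV$ and $SBV$ functions. The perimeter of $E$ in $M$ is $\Per(E)$, and $\partial^*E$ is its reduced boundary. The closed set $\supp E$ consists of the $x$ with $|E\cap B_r(x)|>0$ for all $r$. We will use the isoperimetric inequality in the form
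\begin{equation}\label{eq:iso}
\|f\|_{d/(d-1)}\le C|Df|(M)\qquad\text{if }f\in BV(M),\ |\{f\ne0\}|\le|M|/2.
\end{equation}
For general $f$ one adds $C\|f\|_1$ on the right.

\begin{definition}
A \emph{cell} is a nonempty connected open set $D\subset\Omega$ whose boundary is countably $\Hd$-rectifiable with $\Hd(\partial D)<\infty$. A \emph{$k$-partition} is a family $\PP=(\Omega_1,\dots,\Omega_k)$ of disjoint cells.
\end{definition}

Apart from connectedness, this is the class used in \cite{BFG18}. As in \cite{KeRi}, partitions need not be exhaustive.

\begin{definition}
For essentially disjoint sets $E_1,\dots,E_k\subset\Omega$ of positive measure, put $\Lambda^C(E_1,\dots,E_k)=\max_i\Per(E_i)/|E_i|$. The infimum of $\Lambda^C$ is the \emph{$k$-Cheeger constant} $h_k$, and a minimiser is a \emph{$k$-Cheeger cut}.
\end{definition}

\section{Robin spectral minimal partitions}\label{sec:robin}

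If $D$ is a cell and $u\in H^1(D)\cap L^\infty(D)$, then the extension of $u$ by zero lies in $SBV(M)$ \cite[Proposition~4.4]{AFP}. It has traces $u^\pm$ on the two sides of $\partial D$. We write $\tau(u)=(u^+)^2+(u^-)^2$ and, following \cite{BFG18}, set
\begin{equation}\label{eq:lambda}
\lambda_1^\alpha(D)=\inf_{0\ne u\in H^1(D)\cap L^\infty(D)}\frac{\int_D|\nabla u|^2+\alpha\int_{\partial D}\tau(u)}{\int_Du^2}.
\end{equation}
For Lipschitz $D$ this is the usual first Robin eigenvalue.

\begin{definition}
(a) We let $\La$ be the infimum of $\max_i\lambda_1^\alpha(\Omega_i)$ over all $k$-partitions. A partition attaining it is \emph{minimal}.

(b) A $k$-partition $(\Omega_i)$ is \emph{efficient} if no $k$-partition $(\Omega_i')$ satisfies $\lambda_1^\alpha(\Omega_i')\le\lambda_1^\alpha(\Omega_i)$ for all $i$ with at least one strict inequality.

(c) We let $\LD$ be the infimum of the largest first Dirichlet eigenvalue of $k$ disjoint nonempty connected open subsets of $\Omega$. A minimiser is a \emph{minimal Dirichlet partition}.
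\end{definition}

The maximum does not see cells whose eigenvalue lies below $\La$. Efficiency asks that these cells be optimised too.

\begin{theorem}[Existence and basic properties]\label{thm:existence}\
\begin{enumerate}
\item For every $\alpha>0$ there is an efficient minimal $k$-partition.
\item The function $\alpha\mapsto\La$ is locally Lipschitz and strictly increasing on $(0,\infty)$.
\item The infimum $\La$ is unchanged if only smooth cells with disjoint closures contained in $\Omega$ are allowed.
\end{enumerate}
\end{theorem}

\begin{theorem}[The Cheeger and Dirichlet limits]\label{thm:limit}\
\begin{enumerate}
\item For all sufficiently small $\alpha>0$,
\begin{equation}\label{eq:rate0}
\alpha h_k-\alpha^2\le\La\le\alpha h_k-c\alpha^2,
\end{equation}
and every efficient minimal partition $\PP^\alpha=(\Omega_i^\alpha)$ satisfies $\Lambda^C(\PP^\alpha)\le e^{C\sqrt\alpha}h_k$. Any sequence of such partitions with $\alpha\to0$ has a subsequence converging to a $k$-Cheeger cut $(E_i)$, in the sense that $|\Omega_i^\alpha\triangle E_i|\to0$ and $\overline{\Omega_i^\alpha}\to\supp E_i$ in the Hausdorff distance.
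\item As $\alpha\to\infty$ we have $\La\to\LD$, and $\La\le\LD-c/\alpha$ for large $\alpha$. If $\Omega$ satisfies a uniform exterior ball condition, then also
\begin{equation}\label{eq:rateinf}
\La\ge\LD-\frac C\alpha .
\end{equation}
This applies if $\partial\Omega$ is empty or $C^{1,1}$, or if $\Omega\subset\R^d$ is convex.
\item For large $\alpha$, every minimal partition $(\Omega_i^\alpha)$ satisfies $\lambda_1^\alpha(\Omega_i^\alpha)=\La$ for all $i$, and is efficient. Any sequence of minimal partitions with $\alpha\to\infty$ has a subsequence converging to a minimal Dirichlet partition $(D_i)$, in the sense that $|\Omega_i^\alpha\triangle D_i|\to0$ and $M\setminus\overline{\Omega_i^\alpha}\to M\setminus D_i$ in the Hausdorff distance.
\end{enumerate}
\end{theorem}

\begin{remark}
The lower bound in \eqref{eq:rate0} holds for all $\alpha>0$, and the coefficient of $\alpha^2$ in it cannot be improved uniformly in $\Omega$. Indeed, let $\Omega$ be a hyperbolic disc containing $k$ disjoint discs of radius $R$. Then $h_k\ge1$. For $\alpha<1/2$, the radial test function $e^{-\alpha r}$ on each disc gives $\La\le\alpha-\alpha^2+o(1)$ as $R\to\infty$.
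\end{remark}

\begin{remark}
In (3) the Hausdorff distance is taken between complements, as is customary for open sets. We do not prove that the closures converge as $\alpha\to\infty$. Nor do we identify the leading coefficients of the two differences in \eqref{eq:intro}.
\end{remark}

\section{Properties of the relaxed Robin energy}\label{sec:properties}

\subsection{General framework}

For $u\ge0$ with $u^2\in SBV(M)$, with approximate gradient $\nabla u$ and jump set $J_u$, put
\[
Q_\alpha(u;B)=\int_B|\nabla u|^2+\alpha\int_{J_u\cap B}\tau(u),\qquad Q_\alpha(u)=Q_\alpha(u;M),\qquad R_\alpha(u)=\frac{Q_\alpha(u)}{\int u^2}.
\]
Let $\X$ be the set of such $u$ with $Q_1(u)<\infty$ which vanish a.e.\ outside $\Omega$. A \emph{configuration} is a $k$-tuple of nonzero $u_i\in\X$ with $u_iu_j=0$ for $i\ne j$. It is \emph{normalised} if $\|u_i\|_2=1$ for all $i$.

The following compactness theorem is due to Bucur and Giacomini \cite[Theorem~3.3]{BuGi10}. It transfers to $M$ by localising to charts in which the metric is almost constant. Its last assertion is Ambrosio's theorem \cite[Theorem~4.7]{AFP}.

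\begin{lemma}\label{lem:compact}
If $u_n\in\X$ and $Q_1(u_n)+\|u_n\|_2$ is bounded, then a subsequence converges in $L^2$ to some $u\in\X$, and both terms of $Q_1$ are lower semicontinuous along it. Moreover $\nabla(Tu_n)\rightharpoonup\nabla(Tu)$ in $L^2$ for each truncation $Tu=(u\vee\varepsilon)\wedge\varepsilon^{-1}$.
\end{lemma}

Since $2\beta u|\nabla u|\le|\nabla u|^2+\beta^2u^2$ and $|(u^+)^2-(u^-)^2|\le\tau(u)$, we have
\begin{equation}\label{eq:BV}
\beta\,|D(u^2)|(M)\le Q_\beta(u)+\beta^2\int u^2\qquad(u\in\X,\ \beta>0).
\end{equation}

\subsection{Inward minimisers}

We call $0\ne u\in\X$ an \emph{inward minimiser}, with eigenvalue $\lambda=R_\alpha(u)$, if $Q_\alpha(v)\ge\lambda\int v^2$ for all $v\in\X$ vanishing a.e.\ on $\{u=0\}$. Taking $v=u1_{M\setminus B_\rho}$ gives
\begin{equation}\label{eq:cut}
Q_\alpha(u;B_\rho)\le\alpha\int_{\partial B_\rho}u^2+\lambda\int_{B_\rho}u^2\qquad\text{for a.e. }\rho.
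\end{equation}
For Lipschitz $\zeta\geq0$, the first variation along $(1+\varepsilon\zeta^2)u$ gives
\begin{equation}\label{eq:IMS}
Q_\alpha(\zeta u)-\lambda\int\zeta^2u^2=\int|\nabla\zeta|^2u^2.
\end{equation}

For fixed $\alpha$, positive lower bounds for minimisers of Robin energies go back to \cite{BuLu14,CaKr16}; see also \cite{BFG18}. We need a version which is uniform as $\alpha\to0$.

\begin{lemma}\label{lem:harnack}
Let $u$ be an inward minimiser with $\lambda\le A\alpha$. Then the essential range of $\log u$ on $\{u>0\}$ is bounded. If $\alpha\le1$ and this range is an interval, then its length is at most $C(A)\sqrt\alpha$.
\end{lemma}

\begin{proof}
Let $s_0=\min\{1,\sqrt\alpha\}$ and let $\ell$ belong to the essential range. For $0<s\le s_0$ put $a=e^{\ell-s}$, $b=e^{\ell+s}$, $S_s=\{a<u<b\}$ and $G(s)=\int_{S_s}|\nabla\log u|$. Let $p(t)=\Hd(\partial^*\{u>t\}\setminus J_u)$. By the coarea formula $G$ is absolutely continuous, with $G'(s)=p(a)+p(b)$.

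For a.e.\ $s$, testing with $u1_{M\setminus S_s}$ gives
\[
\int_{S_s}|\nabla u|^2+\alpha\int_{J_u}\sum_\pm(u^\pm)^21_{\{a<u^\pm<b\}}\le\alpha\big(a^2p(a)+b^2p(b)\big)+\lambda\int_{S_s}u^2 .
\]
The integral over $J_u$ is at least $a^2(\Per(S_s)-p(a)-p(b))$. Since $b\le e^2a$, it follows that
\[
\int_{S_s}|\nabla\log u|^2+\alpha\Per(S_s)\le C\alpha\big(G'(s)+A|S_s|\big).
\]
Suppose that $|S_{s_0}|$ is less than a small constant depending on $A$. Then \eqref{eq:iso} lets us absorb the last term, so
\[
\int_{S_s}|\nabla\log u|^2\le C\alpha G'(s),\qquad 0<|S_s|^{(d-1)/d}\le CG'(s).
\]
In particular $G>0$, and the Cauchy--Schwarz inequality yields
\[
G^2\le C\alpha\,(G')^{(2d-1)/(d-1)}\qquad\text{and}\qquad G^2\le C\alpha|S_{s_0}|\,G'.
\]
Integrating the first inequality over $(0,s_0/2)$ gives $G(s_0/2)\ge cs_0^{2d-1}\alpha^{1-d}$. Integrating the second over $(s_0/2,s_0)$ gives $G(s_0/2)\le C\alpha|S_{s_0}|/s_0$. Hence $|S_{s_0}|\ge c(s_0^2/\alpha)^d$.

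In all cases, then, $|S_{s_0}|\ge c(A)\min\{1,\alpha^{-d}\}$. As $|\Omega|<\infty$, a $2s_0$-separated subset of the essential range has at most $C(A)\max\{1,\alpha^d\}$ points. Both claims follow.
\end{proof}

Thus an inward minimiser satisfies $\delta\le u\le K$ a.e.\ on $D=\{u>0\}$ for some $\delta,K>0$. Consequently $\tau(u)\ge\delta^2$ on $J_u$, $\Hd(J_u)<\infty$, $u\in SBV(M)$, and $\partial^*D\subset J_u$ up to an $\Hd$-null set.

\begin{lemma}\label{lem:density}
In this situation, $|D\cap B_r(x)|\ge cr^d$ for all $x\in\supp D$ and $r\le c$, where $c$ depends on upper bounds for $K/\delta$ and $\lambda/\alpha$.
\end{lemma}

\begin{proof}
Let $V(r)=|D\cap B_r(x)|>0$. By \eqref{eq:cut}, $\Per(D\cap B_r)\le V'+(K/\delta)^2(V'+\lambda V/\alpha)$ for a.e.\ $r$. For small $r$, \eqref{eq:iso} turns this into $V^{(d-1)/d}\le CV'$, which we integrate.
\end{proof}

\begin{lemma}\label{lem:large}
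Let $\alpha\ge1$, and let $u$ be an inward minimiser with $\lambda\le A$ and $\|u\|_2=1$. Then
\begin{enumerate}
\item $\|u\|_\infty\le C(A)$;
\item if $|\{u>0\}\cap B_r|\le\gamma r^d$, then $\int_{B_{r/2}}u^2\le C(A)\gamma^{1/d}\int_{B_r}u^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $z=(u-t)_+$. The first variation along $u-\varepsilon z$ gives $Q_\alpha(z)\le\lambda\int uz$. By \eqref{eq:BV} with $\beta=1$ and the Sobolev and H\"older inequalities,
\[
\int z^2\le C|\{u>t\}|^{1/d}\int_{\{u>t\}}u^2.
\]
Hence $Y_n=\int(u-K(1-2^{-n}))_+^2$ satisfies $Y_0=1$ and $Y_{n+1}\le C^{n+1}K^{-2/d}Y_n^{1+1/d}$. So $Y_n\to0$ if $K=K(A)$ is large.

(2) If $\alpha r\ge1$, let $z=\zeta u$, where $\zeta$ is a cut-off function for $B_{r/2}$ in $B_r$. Use \eqref{eq:IMS}, and \eqref{eq:BV} with $\beta=1/r$. If $\alpha r<1$, let $z=u1_{B_\rho}$, where $\rho\in(r/2,r)$ satisfies $\int_{\partial B_\rho}u^2\le2r^{-1}\int_{B_r}u^2$. Use \eqref{eq:cut}, and \eqref{eq:BV} with $\beta=\alpha$. In both cases $|D(z^2)|(M)\le Cr^{-1}\int_{B_r}u^2$. By \eqref{eq:iso}, $\int z^2\le C\gamma^{1/d}r\,|D(z^2)|(M)$.
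\end{proof}

\subsection{Decay of the energy, uniformly in $\alpha$}

We say that $u\in\X$ is \emph{$\omega$-minimal} in a ball $B\subset\Omega$ if $Q_\alpha(u;B)\le Q_\alpha(v;B)+\omega$ whenever $v\in\X$ equals $u$ outside a compact subset of $B$. In this subsection $K\ge1$ is fixed, $0\le u\le K$, and constants may depend on $K$. Medians on a ball refer to Lebesgue measure in normal coordinates at its centre.

Suppose that $u$ has a median $m\ge1/K$ on $B_r$, and put
\[
t_*=\frac{\min\{1,\alpha r\}^{1/2}}{2K},\qquad\bar u=(u\vee(m-t_*))\wedge(m+t_*).
\]
On $J_{\bar u}$ we have $\tau(u)\ge(2K)^{-2}$, so $\Hd(J_{\bar u}\cap B_r)\le r\,Q_\alpha(u;B_r)/t_*^2$. We apply the Poincar\'e inequality in $SBV$ \cite[Theorem~4.14 and Remark~4.15]{AFP} with exponent $2d/(d+1)$. On the unit ball, it bounds the $L^{2d/(d-1)}$ norm of $\bar u-m$ by $C\|\nabla\bar u\|_2$ outside a set of measure at most $C\Hd(J_{\bar u})^{d/(d-1)}$. By scaling and Chebyshev's inequality,
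\begin{equation}\label{eq:poincare}
|\{|u-m|\ge t\}\cap B_r|\le Cr^d\Big(\frac{Q_\alpha(u;B_r)}{r^{d-2}t^2}\Big)^{d/(d-1)}\qquad(0<t\le t_*).
\end{equation}

The next lemma adapts the compactness argument of \cite{DCL89}. For fixed $\alpha$ in $\R^d$ one could use \cite{BuLu14} instead.

\begin{lemma}\label{lem:decay}
There is $\varepsilon>0$, independent of $\alpha$, with the following property. Suppose that $r\le\varepsilon$, that $u$ has a median $m\ge1/K$ on $B_r$, that $F:=Q_\alpha(u;B_r)\le\varepsilon r^{d-2}\min\{1,\alpha r\}$, and that $u$ is $\varepsilon F$-minimal in $B_r$. Then $Q_\alpha(u;B_{r/2})\le2^{1/2-d}F$.
\end{lemma}

\begin{proof}
Take a sequence of counterexamples with $\varepsilon\to0$; we suppress its index. Rescale $B_r$ to the unit ball. The metrics converge to the Euclidean one, the Robin parameter becomes $\kappa=\alpha r$, and the rescaled energy, still called $F$, satisfies $0<F=o(\min\{1,\kappa\})$.

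The functions $(\bar u-m)/\sqrt F$ have gradients bounded in $L^2$, and the measure of their jump sets tends to zero. By \eqref{eq:poincare} their squares are equi-integrable. Apply Ambrosio's compactness theorem to their truncations. Along a subsequence, they converge in $L^2$ to some $U\in H^1(B_1)$, and $Q_\kappa(u;\cdot)/F$ converges weakly-$*$ to a measure $\mu\ge|\nabla U|^2\,{\rm d}x$ of mass at most $1$. By \eqref{eq:poincare} again, $N=\{u\ne\bar u\}\cap B_1$ satisfies
\begin{equation}\label{eq:bad}
\min\{1,\kappa\}\,|N|=o(F).
\end{equation}

Fix $\rho<1$ with $\rho^{-d}<\sqrt2$ and $\mu(\partial B_\rho)=0$, a small $\delta>0$, and $\varphi\in C^\infty(\overline{B_1})$. Let $\zeta$ be a cut-off function for $B_\rho$ in $B_{\rho+\delta}$. We define a competitor by
\[
v=\zeta(m+\sqrt F\varphi)+(1-\zeta)\bar u\quad\text{in }B_{\rho+\delta},\qquad v=u\quad\text{outside }B_{\rho+2\delta}.
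\]
In the remaining shell we pass from $\bar u$ to $u$ in one of two ways.

If $\kappa\le1$, we switch from $\bar u$ to $u$ across a sphere which meets $N$ in area at most $|N|/\delta$. The new jump costs at most $C\kappa|N|/\delta$.

If $\kappa>1$, we let $v$ be $u$ truncated between $m-t_*-K\eta$ and $m+t_*+K\eta$, where $\eta$ rises linearly from $0$ to $1$ across the shell. The additional gradient costs at most $C|N|/\delta^2$.

Both costs are $o(F)$ by \eqref{eq:bad}. All other jumps of $v$ lie in $J_u\setminus B_\rho$, and there $\tau(v)\le C\tau(u)$. Indeed, if a jump survives a truncation, its larger trace does not increase. In $B_{\rho+\delta}$ we have $v\le2K$, while $\tau(u)\ge(2K)^{-2}$ on $J_{\bar u}$.

With $Z=\overline{B_{\rho+2\delta}}\setminus B_\rho$, almost minimality therefore gives in the limit
\[
\mu(B_\rho)\le\int_{B_\rho}|\nabla\varphi|^2+C\mu(Z)+C\int_Z\big(|\nabla\varphi|^2+\delta^{-2}|U-\varphi|^2\big).
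\]
By density this holds for all $\varphi\in H^1(B_1)$. Take the harmonic replacement of $U$ in $B_\rho$ and let $\delta\to0$. We find that $U$ is harmonic and $\mu=|\nabla U|^2\,{\rm d}x$ in $B_\rho$. Since $|\nabla U|^2$ is subharmonic, $\mu(\overline{B_{1/2}})\le(2\rho)^{-d}<2^{1/2-d}$. This is a contradiction.
\end{proof}

\begin{proposition}\label{prop:iteration}
Given $K\ge1$, $\alpha_0\in(0,1]$ and $\gamma>0$, there are $\sigma,r_*>0$ such that the following holds for $\alpha\ge\alpha_0$ and $r_n=2^{-n}r_0$ with $r_0\le r_*$. Suppose that $u$ has a median at least $2/K$ on $B_{r_0}(x)$, that $Q_\alpha(u;B_{r_0})\le\sigma r_0^{d-1}$, and that $u$ is $Kr_n^d$-minimal in $B_{r_n}$ for $0\le n<n_0$. Then, for $0\le n\le n_0$,
\[
Q_\alpha(u;B_{r_n})\le\sigma2^{-n/2}r_n^{d-1}\qquad\text{and}\qquad|\{u=0\}\cap B_{r_n}|\le\gamma r_n^d.
\]
\end{proposition}

\begin{proof}
Write $F_n=Q_\alpha(u;B_{r_n})$ and let $m_n$ be a median on $B_{r_n}$. We prove the bound on $F_n$, together with $m_n\ge1/K$, by induction. Assume both up to $n$. At radius $r_n$ we have $t_*^2\ge\alpha_0r_n/(4K^2)$ and $r_n^{2-d}F_n\le\sigma r_n$. So for small $\sigma$, \eqref{eq:poincare} with $t=t_*$ gives the bound on $|\{u=0\}\cap B_{r_n}|$.

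Next take $t=T\sqrt{\sigma r_n}$ in \eqref{eq:poincare}, with $T$ a large constant and $\sigma$ so small that $t\le t_*$. This gives $|m_{n+1}-m_n|\le T\sqrt{\sigma r_n}$. The sum of these increments is at most $1/K$ for small $\sigma$, so $m_{n+1}\ge1/K$.

Finally let $n<n_0$ and $\sigma\le\varepsilon\alpha_0$. If $Kr_n^d\le\varepsilon F_n$, then Lemma~\ref{lem:decay} gives the bound on $F_{n+1}$. Otherwise $F_{n+1}\le F_n\le Kr_n^d/\varepsilon$, which suffices if $r_*\le2^{-d}\sigma\varepsilon/K$.
\end{proof}

\section{Existence, continuity and monotonicity: Proof of Theorem~\ref{thm:existence}}\label{sec:existence}

Let $(\Omega_i)$ be a $k$-partition, and apply Lemma~\ref{lem:compact} to the absolute values of minimising sequences in \eqref{eq:lambda}. We obtain a normalised configuration with
\begin{equation}\label{eq:associated}
u_i\in H^1(\Omega_i),\qquad u_i=0\text{ outside }\Omega_i,\qquad R_\alpha(u_i)\le\lambda_1^\alpha(\Omega_i).
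\end{equation}
The main step is the converse.

\begin{proposition}\label{prop:dominate}
For every configuration $(v_i)$ there is an efficient $k$-partition with $\lambda_1^\alpha(\Omega_i)\le R_\alpha(v_i)$ for all $i$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:compact}, some $(u_i)$ minimises $\sum_iR_\alpha(u_i)$ among the configurations with $R_\alpha(u_i)\le R_\alpha(v_i)$ for all $i$. Put $D_i=\{u_i>0\}$. Each $u_i$ minimises $R_\alpha$ among the functions vanishing on $\bigcup_{l\ne i}D_l$. In particular it is an inward minimiser, and Lemmas~\ref{lem:harnack} and~\ref{lem:density} apply.

Fix $i$. For $K$ large (depending on $\alpha$) we have $2/K\le u_i\le K$ on $D_i$, and $u_i$ is $Kr^d$-minimal in every ball $B_r$ contained in the open set
\[
U_i=\Omega\setminus\bigcup_{l\ne i}\supp D_l.
\]
Let $O_i$ be the largest open set in which $u_i>0$ a.e.\ and $J_{u_i}$ is $\Hd$-null. Then $O_i\subset\Omega$, because $\partial\Omega$ is Lipschitz. We claim that
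\begin{equation}\label{eq:closed}
\Hd\big(\supp D_i\setminus(O_i\cup J_{u_i})\big)=0.
\end{equation}

At $\Hd$-a.e.\ $x\in\supp D_i\setminus J_{u_i}$, the function $u_i$ has an approximate limit and $Q_\alpha(u_i;B_r(x))=o(r^{d-1})$. By Lemma~\ref{lem:density} the limit is not $0$, so $D_i$ has density $1$ at $x$. Hence $x\in\Omega$, and Lemma~\ref{lem:density} for the other indices shows that $x\in U_i$. For small $r_0$, Proposition~\ref{prop:iteration} now applies at every point $y$ near $x$, with any $n_0$ and a small $\gamma$. So no such $y$ is a point of $(d-1)$-dimensional density $1$ for the rectifiable set $J_{u_i}$, or a density point of $\{u_i=0\}$. Thus $x\in O_i$, which proves \eqref{eq:closed}.

It follows that $O_i=D_i$ a.e., so the $O_i$ are disjoint and $\overline{O_i}=\supp D_i$. Moreover $\partial O_i=J_{u_i}$ up to an $\Hd$-null set, and $u_i\in H^1(O_i)$. Hence the quotient in \eqref{eq:lambda}, formed with $O_i$ and $u_i$, equals $R_\alpha(u_i)$.

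The components of $O_i$ are cells. On each side of almost every point of $\partial O_i$, at most one of the restrictions of $u_i$ to these components has a nonzero trace, and it is then the trace of $u_i$. So the numerators of these restrictions add up to at most $Q_\alpha(u_i)$, and some component $\Omega_i$ has $\lambda_1^\alpha(\Omega_i)\le R_\alpha(u_i)$. If $(\Omega_i)$ were not efficient, then \eqref{eq:associated} for a better partition would contradict the choice of $(u_i)$.
\end{proof}

Consequently
\begin{equation}\label{eq:relaxed}
\La=\inf\{\max\nolimits_iR_\alpha(u_i):(u_i)\text{ is a configuration}\}.
\end{equation}
This infimum is attained by Lemma~\ref{lem:compact}, and Proposition~\ref{prop:dominate} gives Theorem~\ref{thm:existence}(1). The same argument gives a minimiser for every $p$-norm of the eigenvalues.

\begin{lemma}\label{lem:ground}
If $(\Omega_i)$ is efficient, then the functions in \eqref{eq:associated} are inward minimisers with eigenvalues $\lambda_1^\alpha(\Omega_i)$, and $u_i$ is smooth and positive in $\Omega_i$.
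\end{lemma}

\begin{proof}
By Proposition~\ref{prop:dominate} and efficiency, no $v\in\X$ vanishing outside $\Omega_i$ has $R_\alpha(v)<\lambda_1^\alpha(\Omega_i)$. Testing with $|u_i+\varepsilon\varphi|$ for $\varphi\in C_c^\infty(\Omega_i)$ gives $-\Delta u_i=\lambda_1^\alpha(\Omega_i)u_i$ in $\Omega_i$. Positivity follows from the strong maximum principle.
\end{proof}

We call these $u_i$ \emph{ground states}. Now let $\alpha<\beta$. Since $Q_\alpha\le Q_\beta\le(\beta/\alpha)Q_\alpha$, we have $\La\le\mathcal L_k^\beta\le(\beta/\alpha)\La$, which gives local Lipschitz continuity. The ground states of an efficient minimal partition for $\beta$ have positive jump energy, because $\Per(\Omega_i)>0$. Hence $\La\le\max_iR_\alpha(u_i)<\mathcal L_k^\beta$. This proves (2). Part (3), which is not used elsewhere, is proved in Appendix~\ref{app:smooth}.

\section{A convex problem and minimal Dirichlet partitions}\label{sec:convex}

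\subsection{Maps into a star}

Let $\Sigma=\{y\in[0,\infty)^k:y_iy_j=0\text{ for }i\ne j\}$, with its path metric $\dS(y,z)=\sum_i|y_i-z_i|$. For $y\in[0,\infty)^k$ put
\[
\hat y_i=y_i-\sum_{j\ne i}y_j,\qquad\pi(y)=\big((\hat y_1)_+,\dots,(\hat y_k)_+\big).
\]
At most one $\hat y_i$ is positive, so $\pi$ is a Lipschitz retraction onto $\Sigma$. One checks directly that
\begin{equation}\label{eq:pi}
|\pi(y)|\le\sum_iy_i,\qquad\widehat{\pi(y)}_i\ge\hat y_i,\qquad|\nabla\pi(y)|\le\sum_i|\nabla y_i|,
\end{equation}
the last for $H^1$ maps $y$. For $y,z\in\Sigma$, the geodesic from $y$ to $z$ is $s\mapsto\pi((1-s)y+sz)$, and $\dS(y,z)^2=|y|^2+|z|^2-2\sum_iz_i\hat y_i$.

Let $H$ be the set of $w\in H_0^1(\Omega)^k$ with values in $\Sigma$. Given $\Lambda>0$ and $g\in L^2(\Omega;\Sigma)$, put $f=(\Lambda+1)g$ and
\begin{gather*}
W(y)=(\Lambda+1)\dS(y,g)^2-\Lambda|y|^2=|y|^2-2\sum_if_i\hat y_i+(\Lambda+1)|g|^2,\\
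I_g(w)=\int_\Omega|\nabla w|^2+W(w).
\end{gather*}

\begin{lemma}\label{lem:convex}
The functional $I_g$ has a unique minimiser $w\in H$, and $g\mapsto w$ is continuous from $L^2$ to $H^1$. In $\Omega$ we have, weakly,
\begin{equation}\label{eq:S}
(-\Delta+1)w_i\le f_i,\qquad(-\Delta+1)\hat w_i\ge\hat f_i.
\end{equation}
If $|\nabla w|\le L$, then every bounded $v\in SBV(M)^k$ with values in $\Sigma$ which vanishes outside $\Omega$ satisfies
\begin{equation}\label{eq:calibration}
I_g(w)\le\int_\Omega\big(|\nabla v|^2+W(v)\big)+2L\sum_i\int_{J_{v_i}}|v_i^+-v_i^-|.
\end{equation}
\end{lemma}

\begin{proof}
A minimiser exists by the direct method. For $v\in H$ let $w_s=\pi((1-s)w+sv)$. By \eqref{eq:pi},
\begin{equation}\label{eq:convexity}
|\nabla w_s|\le(1-s)|\nabla w|+s|\nabla v|,\qquad W(w_s)\le(1-s)W(w)+sW(v).
\end{equation}
The second inequality is strict for $0<s<1$ wherever $v\ne w$, which gives uniqueness. If $g_n\to g$, the corresponding minimisers form a minimising sequence for $I_g$. They converge weakly to $w$ with convergence of the energies, and hence strongly.

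Let $0\le\varphi\in C_c^\infty(\Omega)$. Replacing $w_i$ by $(w_i-s\varphi)_+$ and letting $s\downarrow0$ gives the first inequality in \eqref{eq:S}. For the second, take $v=\pi(w+s\varphi e_i)$. Then $|v|=|\hat w_i+s\varphi|$ and $|\nabla v|=|\nabla(\hat w_i+s\varphi)|$, while $\sum_jf_j\hat v_j\ge\sum_jf_j\hat w_j+s\varphi\hat f_i$ by \eqref{eq:pi}. Again let $s\downarrow0$.

Inserting \eqref{eq:convexity} into $I_g(w)\le I_g(w_s)$ and differentiating at $s=0$, we get
\begin{equation}\label{eq:linear}
I_g(w)\le\int_\Omega2|\nabla w||\nabla v|-|\nabla w|^2+W(v)\qquad(v\in H).
\end{equation}
Now let $v$ be as in \eqref{eq:calibration}. Use a partition of unity, inward translations near $\partial\Omega$ and mollification in charts. This produces $0\le y_i^n\in C_c^\infty(\Omega)$ with $y_i^n\to v_i$ in $L^2$ and $\nabla y_i^n=p_i^n+q_i^n$, where
\[
p_i^n\to\nabla v_i\text{ in }L^1,\qquad\limsup_n\|q_i^n\|_1\le\int_{J_{v_i}}|v_i^+-v_i^-|.
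\]
Apply \eqref{eq:linear} to $\pi(y^n)$ and use \eqref{eq:pi}. Since $\sum_i|\nabla v_i|=|\nabla v|$ a.e.\ and $2|\nabla w||\nabla v|-|\nabla w|^2\le|\nabla v|^2$, we obtain \eqref{eq:calibration} in the limit.
\end{proof}

The next lemma is proved in Appendix~\ref{app:lipschitz}.

\begin{lemma}\label{lem:lipschitz}
If $\Omega$ satisfies a uniform exterior ball condition and $f$ is bounded, then $\|\nabla w\|_\infty\le C\|f\|_\infty$.
\end{lemma}

Let $\Lambda_*$ be the minimum of $\max_i\int|\nabla w_i|^2/\int w_i^2$ over all $w\in H$ with nonzero components. It is attained, and $\Lambda_*\le\LD$. We will see shortly that equality holds. The following argument of Knaster--Kuratowski--Mazurkiewicz type turns a bound on a sum into a bound on each component. Let $S=\{a\in[0,1]^k:\sum_ia_i=1\}$.

\begin{lemma}\label{lem:KKM}
Let $u\in L^2(\Omega;\Sigma)$. For $a\in S$, let $w^a$ be the minimiser of $I_g$ for $g=(a_1u_1,\dots,a_ku_k)$. If $\int|\nabla w^a|^2<\Lambda'\int|w^a|^2$ for every $a\in S$, then $\Lambda_*<\Lambda'$.
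\end{lemma}

\begin{proof}
The sets $A_i=\{a:\int|\nabla w_i^a|^2<\Lambda'\int(w_i^a)^2\}$ form an open cover of $S$. If $a_i=0$, then $w_i^a=0$ by \eqref{eq:S}, so $a\notin A_i$. A partition of unity subordinate to the cover therefore defines a continuous map $S\to S$ which sends each face into itself. Such a map has degree one and so is onto. A preimage $a$ of the barycentre lies in every $A_i$, and $w^a$ is the required competitor.
\end{proof}

\subsection{The structure of Dirichlet minimisers}

For Euclidean domains the following facts are well known \cite{CTV05a,HHT09}. We deduce them in our setting from a theorem of Gromov and Schoen \cite[Theorems~2.4 and~6.4]{GrSc92}: a locally energy minimising map from a Riemannian manifold into $\Sigma$ is locally Lipschitz, and its singular set has Hausdorff codimension at least two. Here a point is \emph{regular} if some neighbourhood of it is mapped into the union of two rays, and \emph{singular} otherwise.

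\begin{proposition}\label{prop:dirichlet}
Let $w\in H$ attain $\Lambda_*$. Then $w$ is locally Lipschitz in $\Omega$, and the sets $D_i=\{w_i>0\}$ have the following properties.
\begin{enumerate}
\item They form a minimal Dirichlet partition, $\Lambda_*=\LD$, and $w_i\in H_0^1(D_i)$ solves $-\Delta w_i=\LD w_i$ in $D_i$.
\item They cover $\Omega$ up to a null set, and $\Omega\setminus D_i\subset\bigcup_{l\ne i}\overline{D_l}$.
\item Call $i$ and $l$ \emph{adjacent} if some open subset of $\Omega$ is divided by a smooth hypersurface $\Gamma$ into a part of $D_i$ and a part of $D_l$, with $w_i,w_l$ smooth up to $\Gamma$ and having nonzero gradients there. The resulting graph on $\{1,\dots,k\}$ is connected.
\end{enumerate}
\end{proposition}

\begin{proof}
Take $\Lambda=\Lambda_*$ and $u=w$ in Lemma~\ref{lem:KKM}. Each $g=(a_iw_i)$ has $I_g(g)\le0$. If $w^a\ne g$, it follows that $\int|\nabla w^a|^2<\Lambda\int|w^a|^2$. By the lemma this cannot happen for all $a$. So we may fix $a$ such that $g\neq0$ minimises $I_g$. Then \eqref{eq:S} becomes
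\begin{equation}\label{eq:SD}
-\Delta g_i\le\Lambda g_i,\qquad-\Delta\hat g_i\ge\Lambda\hat g_i.
\end{equation}

We have $W(v)-W(g)=\dS(v,g)^2-2\Lambda\sum_ig_i(\hat v_i-g_i)$. Compare $g$ with $\pi((1-s)g+sv)$, use \eqref{eq:pi} and \eqref{eq:convexity}, divide by $s$ and let $s\downarrow0$. This gives
\begin{equation}\label{eq:slice}
\int|\nabla v|^2-|\nabla g|^2\ge2\Lambda\sum_i\int g_i(\hat v_i-g_i)\qquad(v\in H).
\end{equation}
By homogeneity the same holds for every positive multiple of $g$.

Let $V(x,t)=e^{\sqrt\Lambda t}g(x)$ on $\Omega\times\R$, and let $Y$ be a $\Sigma$-valued $H^1_{\rm loc}$ map equal to $V$ outside a compact set. For a.e.\ $x$ with $g_i(x)>0$ we have $|\partial_tY|=|\partial_t\hat Y_i|$, and so
\[
\int_\R|\partial_tY|^2-|\partial_tV|^2\ge2\int_\R\partial_tV_i\,\partial_t(\hat Y_i-V_i)=-2\Lambda\int_\R V_i(\hat Y_i-V_i).
\]
Where $g(x)=0$ the left side is nonnegative. Integrate in $x$, and add \eqref{eq:slice} for $V(\cdot,t)$, integrated in $t$. The right sides cancel, so $V$ is locally energy minimising.

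By the theorem quoted above, $g$ is locally Lipschitz and its singular set has dimension at most $d-2$. The open set of regular points in $\Omega$ is therefore connected. Near a regular point only two components $g_i,g_l$ can be nonzero, and $z=g_i-g_l$ solves $-\Delta z=\Lambda z$ by \eqref{eq:SD}. By unique continuation and connectedness, $z$ never vanishes identically, and $\{g=0\}$ is a null set in $\Omega$. As $w_i\ne0$, this forces $a_i>0$ for all $i$.

Thus $w$ is locally Lipschitz, $w_i\in H_0^1(D_i)$, and \eqref{eq:SD} gives the equation in $D_i$. Restricting $w_i$ to a component of $D_i$ gives another minimiser, whose zero set must also be null. So $D_i$ is connected, and (1) follows. If only $g_i$ were nonzero near a point of $\Omega\setminus D_i$, it would be superharmonic there by \eqref{eq:SD}, and hence vanish near that point. This proves (2).

Near a regular zero, $z$ changes sign. Hopf's lemma then gives a nearby zero with $\nabla z\ne0$, so $i$ and $l$ are adjacent. The indices present near a regular point thus lie in one component of the graph. This component is locally constant on the connected regular set, which proves (3).
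\end{proof}

\section{Convergence of minimal Robin partitions: Proof of Theorem~\ref{thm:limit}}\label{sec:limit}

\subsection{Proof of Theorem~\ref{thm:limit}(1)}

\emph{Step 1: the energies.} Characteristic functions in \eqref{eq:relaxed} give $\La\le\alpha h_k$. Conversely, let $(u_i)$ attain \eqref{eq:relaxed}. By \eqref{eq:BV} and the coarea formula, some set $E_i=\{u_i^2>t_i\}$ of positive measure, with $t_i>0$, satisfies $\Per(E_i)\le(\La/\alpha+\alpha)|E_i|$. These sets are disjoint, so $\La\ge\alpha h_k-\alpha^2$.

\emph{Step 2: the partitions.} Let $\alpha\le1$ and let $u_i$ be ground states of $\PP^\alpha$. Since $\Omega_i^\alpha$ is connected, Lemma~\ref{lem:harnack} with $A=h_k$ gives $\sup u_i\le e^{C\sqrt\alpha}\inf u_i$ on $\Omega_i^\alpha$. Also
\[
\alpha(\inf u_i)^2\Per(\Omega_i^\alpha)\le Q_\alpha(u_i)\le\alpha h_k(\sup u_i)^2|\Omega_i^\alpha|.
\]
This proves the bound on $\Lambda^C(\PP^\alpha)$.

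The perimeters are therefore bounded. By Lemma~\ref{lem:density}, $|\Omega_i^\alpha\cap B_r(x)|\ge cr^d$ for $x\in\overline{\Omega_i^\alpha}$ and $r\le c$, uniformly in $\alpha$. Along a subsequence the $\Omega_i^\alpha$ converge in measure to disjoint sets $E_i$ of positive measure. These form a Cheeger cut by lower semicontinuity of the perimeter. Convergence in measure shows that each point of $\supp E_i$ is a limit of points of $\Omega_i^\alpha$. The density bound shows that each limit point of the sets $\overline{\Omega_i^\alpha}$ lies in $\supp E_i$. This is Hausdorff convergence.

\emph{Step 3: the second-order term.} Let $E$ be one of the sets $E_i$, and let $q=\Per(E)/|E|\in(0,h_k]$. The functional $\varphi\mapsto\int_{\partial^*E}\varphi-q\int_E\varphi$ is nonzero, since the two measures are mutually singular. So there is $\varphi\in C^\infty(M)$ with
\[
b:=\int_E|\nabla\varphi|^2+2\int_{\partial^*E}\varphi-2q\int_E\varphi<0.
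\]
For $u=(1+\alpha\varphi)1_E$ we have $Q_\alpha(u)-\alpha q\int u^2=b\alpha^2+O(\alpha^3)$. Using these $k$ functions in \eqref{eq:relaxed} gives the upper bound in \eqref{eq:rate0}.

\subsection{Proof of Theorem~\ref{thm:limit}(2)}\label{sec:proof2}

\emph{Step 1: convergence.} By \eqref{eq:relaxed}, $\La\le\LD$. Let $\alpha\to\infty$ along a sequence, and let $u^\alpha$ be normalised configurations attaining \eqref{eq:relaxed}. By Lemma~\ref{lem:compact}, a subsequence converges in $L^2$ to a normalised configuration $w$ with no jumps and with $\int|\nabla w_i|^2\le\liminf\La$. Thus $w_i\in H^1(M)$, and $w\in H$ since $\partial\Omega$ is Lipschitz. Hence $w$ attains $\Lambda_*=\LD$, and $\La\to\LD$.

By Proposition~\ref{prop:dirichlet}(1), $\int|\nabla w_i|^2=\LD$ for \emph{every} $i$, so no energy is lost in the limit. Together with the weak convergence of the truncations in Lemma~\ref{lem:compact}, this gives
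\begin{equation}\label{eq:strong}
u_i^\alpha\to w_i\ \text{ and }\ \nabla u_i^\alpha\to\nabla w_i\ \text{ in }L^2,\qquad\alpha\int_{J_{u_i^\alpha}}\tau(u_i^\alpha)\to0.
\end{equation}

\emph{Step 2: the upper bound.} By Proposition~\ref{prop:dirichlet}(3), each $\partial D_i$ contains a smooth piece $\Gamma$ on which $\nabla w_i\ne0$. Let $\varphi\ge0$ be a smooth bump function at a point of $\Gamma$, and let $u=w_i+\alpha^{-1}\varphi1_{D_i}$. Integration by parts gives
\[
Q_\alpha(u)-\LD\int u^2=\frac1\alpha\int_\Gamma\big(\varphi^2-2\varphi|\nabla w_i|\big)+O(\alpha^{-2}).
\]
The integral is negative if $\varphi$ is small. So $\La\le\LD-c/\alpha$ for large $\alpha$, by \eqref{eq:relaxed}.

\emph{Step 3: the lower bound.} Assume the exterior ball condition. It suffices to treat large $\alpha$. Let $\Lambda=\La\le\LD$, and let $u_i$ be normalised ground states of an efficient minimal partition. Fix $a\in S$, and let $g=(a_iu_i)$ and $w^a$ be as in Lemma~\ref{lem:KKM}. By Lemmas~\ref{lem:large}(1) and~\ref{lem:lipschitz}, $|\nabla w^a|\le L$ with $L$ independent of $a$ and $\alpha$.

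Put $v_i=(g_i-L/\alpha)_+$. Since $2L(s-L/\alpha)_+\le\alpha s^2$ for all $s\ge0$,
\[
\int|\nabla v|^2+2L\sum_i\int_{J_{v_i}}|v_i^+-v_i^-|\le\sum_iQ_\alpha(g_i)\le\Lambda\int|g|^2.
\]
Since $\dS(v,g)\le L/\alpha$, we also have $\int W(v)\le-\Lambda\int|g|^2+C/\alpha$. Hence \eqref{eq:calibration} gives
\begin{equation}\label{eq:key}
\int|\nabla w^a|^2-\Lambda\int|w^a|^2+(\Lambda+1)\int\dS(w^a,g)^2\le\frac C\alpha.
\end{equation}
If $\|w^a\|_2\le\|g\|_2/3$, the left side would be at least $\frac49\|g\|_2^2\ge\frac4{9k}$, which is impossible for large $\alpha$. So $\|w^a\|_2^2>1/(9k)$, and \eqref{eq:key} yields
\[
\int|\nabla w^a|^2<\Big(\Lambda+\frac{9kC}\alpha\Big)\int|w^a|^2\qquad\text{for all }a\in S.
\]
Lemma~\ref{lem:KKM} now gives \eqref{eq:rateinf}.

\subsection{Proof of Theorem~\ref{thm:limit}(3)}

Let $(\Omega_i^\alpha)$ be minimal partitions with $\alpha\to\infty$, and let $u^\alpha$ be as in \eqref{eq:associated}. Pass to a subsequence satisfying \eqref{eq:strong}, and let $D_i=\{w_i>0\}$. Then $|D_i\setminus\Omega_i^\alpha|\to0$ for all $i$. Since the $D_i$ cover almost all of $\Omega$, it follows that $|\Omega_i^\alpha\triangle D_i|\to0$.

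\emph{Step 1: exchanging energy between cells.} Fix $j$ and a compact set $\mathcal K'\subset D_j$. Put $\Psi(v)=Q_\alpha(v)-\La\int v^2$. For a vector field $X\in C_c^\infty(\Omega)$ with flow $\Phi_t$, write $v^t=v\circ\Phi_t^{-1}$. If $X$ is supported near a point of an interface $\Gamma\subset\partial D_l$ as in Proposition~\ref{prop:dirichlet}(3), Hadamard's formula gives
\[
\frac{\rm d}{{\rm d}t}\Big|_{t=0}\int|\nabla w_l^t|^2-\LD(w_l^t)^2=-\int_\Gamma|\nabla w_l|^2\,X\cdot\nu_{D_l}.
\]
Choose a spanning tree of the adjacency graph with root $j$. Push each $D_l$, $l\ne j$, into its parent, choosing the speeds successively from the leaves to the root. We obtain a field $X$, supported away from $\mathcal K'$, for which this derivative is at most $-2$ for every $l\ne j$.

By a change of variables, $t\mapsto\Psi((u_l^\alpha)^t)$ has second derivative bounded uniformly in $\alpha$. By \eqref{eq:strong}, its derivative at $0$ converges to the one above. Hence there are $t_0,C_1>0$ such that, for large $\alpha$ and $0<t\le t_0$,
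\begin{equation}\label{eq:exchange}
\Psi(v_l^t)\le\Psi(v_l)-t\quad(l\ne j),\qquad\Psi(v_j^t)\le\Psi(v_j)+C_1t.
\end{equation}
This holds for $v=u^\alpha$, and so also for any $v$ which agrees with $u^\alpha$ outside $\mathcal K'$.

By \eqref{eq:relaxed}, $\Psi$ cannot be negative on all components of a configuration. Since $\Psi(u_l^\alpha)\le0$ for all $l$, letting $t\downarrow0$ in \eqref{eq:exchange} gives $\Psi(u_j^\alpha)=0$. Thus $\lambda_1^\alpha(\Omega_j^\alpha)=\La$. The sequence and $j$ were arbitrary, so for large $\alpha$ all cells of all minimal partitions have eigenvalue $\La$. Such partitions are then efficient, and the $u_i^\alpha$ are ground states.

\emph{Step 2: no other cell enters $D_j$.} Let $\mathcal K\subset D_j$ be compact, and let $\mathcal K'\subset D_j$ be a compact neighbourhood of it. Choose $K$ large, so that in particular $u_j^\alpha\le K$ (Lemma~\ref{lem:large}) and $w_j\ge3/K$ on $\mathcal K'$. Choose $\gamma$ so small that $\gamma r^d<|B_r|/2$ and the factor in Lemma~\ref{lem:large}(2), with $A=\LD$, is at most $2^{-d-2}$. Let $\sigma,r_*$ be given by Proposition~\ref{prop:iteration} with $\alpha_0=1$.

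Since $\nabla w_j$ is bounded on $\mathcal K'$, \eqref{eq:strong} lets us fix a small $r_0\le r_*$ with the following property. For large $\alpha$ and all $x\in\mathcal K$, we have $B_{2r_0}(x)\subset\mathcal K'$, the medians of $u_j^\alpha$ on $B_{r_0}(x)$ are at least $2/K$, and
\[
Q_\alpha(u_j^\alpha;B_{r_0})\le\sigma r_0^{d-1},\qquad\int_{B_{2r_0}}(u_l^\alpha)^2\le r_0^{d+2}\quad(l\ne j).
\]
With $r_n=2^{-n}r_0$, we claim that for all $n$
\begin{equation}\label{eq:thin}
\int_{B_{2r_n}}(u_l^\alpha)^2\le(2r_n)^{d+2}\qquad(l\ne j).
\end{equation}
This holds for $n=0,1$.

Suppose that \eqref{eq:thin} holds for some $n$. Let $v_j$ be any competitor for $u_j^\alpha$ in $B_{r_n}$. For $l\ne j$ let $v_l=\zeta u_l^\alpha$, where $\zeta$ rises linearly from $0$ on $B_{r_n}$ to $1$ outside $B_{2r_n}$. By \eqref{eq:IMS}, $\Psi(v_l)\le2^{d+2}r_n^d$. Take $t=2^{d+3}r_n^d$, which is at most $t_0$ if $r_0$ is small. Then $\Psi(v_l^t)<0$ for $l\ne j$, so $\Psi(v_j^t)\geq 0$, and \eqref{eq:exchange} gives $\Psi(v_j)\ge-C_1t$. As $\Psi(u_j^\alpha)=0$,
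\[
Q_\alpha(u_j^\alpha;B_{r_n})\le Q_\alpha(v_j;B_{r_n})+C_1t+\LD\int_{B_{r_n}}(u_j^\alpha)^2.
\]
So $u_j^\alpha$ is $Kr_n^d$-minimal in $B_{r_n}$, provided $K$ was chosen large in terms of $C_1$ and the bound in Lemma~\ref{lem:large}(1).

Consequently, if \eqref{eq:thin} holds up to some $n\ge1$, Proposition~\ref{prop:iteration} gives $|\{u_j^\alpha=0\}\cap B_{2r_n}|\le\gamma(2r_n)^d$. Lemma~\ref{lem:large}(2) then gives \eqref{eq:thin} for $n+1$. This completes the induction, and shows that $\Omega_j^\alpha$ fills more than half of every ball $B_{r_n}(x)$. Hence, for large $\alpha$, $\mathcal K$ lies in $\overline{\Omega_j^\alpha}$ and meets no other cell.

\emph{Step 3: Hausdorff convergence.} By Step 2, $M\setminus\overline{\Omega_i^\alpha}$ eventually lies in any given neighbourhood of $M\setminus D_i$. By Proposition~\ref{prop:dirichlet}(2), the open set $(M\setminus\overline\Omega)\cup\bigcup_{l\ne i}D_l$ is dense in $M\setminus D_i$. By Step 2 again, each of its points eventually lies outside $\overline{\Omega_i^\alpha}$. This completes the proof.

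\appendix

\section{On the Lipschitz estimate}\label{app:lipschitz}

We prove Lemma~\ref{lem:lipschitz}. In $\R^d$, Lipschitz regularity under inequalities like \eqref{eq:S} is due to \cite{CTV05b}. We need a uniform bound on a manifold. The tool is the monotonicity theorem of Caffarelli, Jerison and Kenig \cite{CJK02}, in the Riemannian form of Teixeira and Zhang \cite[Theorem~1.1 and Lemma~2.2]{TeZh11}. It implies the following. If $0\le z_1,z_2\le1$ are continuous in $B_1(y)$, with $z_1z_2=0$ and $\Delta z_i\ge-1$, then
\begin{equation}\label{eq:CJK}
\Big(s^{-d}\int_{B_s(y)}|\nabla z_1|^2\Big)\Big(s^{-d}\int_{B_s(y)}|\nabla z_2|^2\Big)\le C\qquad(s\le s_0),
\end{equation}
where $C$ and $s_0$ depend only on bounds for the geometry.

By homogeneity of \eqref{eq:S} we may assume $\|f\|_\infty=1$. Then $w_i\le\psi$, where $\psi\in H_0^1(\Omega)$ solves $(-\Delta+1)\psi=1$. We have $\psi\le1$, and the exterior ball barrier gives $\psi\le C\dist(\cdot,\partial\Omega)$. Given $x\in\Omega$, let $r$ be the minimum of $\dist(x,\partial\Omega)/3$ and a small constant. Rescale $B_{2r}(x)$ to $B_2$ and divide $w$ by $Cr$. We obtain a $\Sigma$-valued map $z$, in a metric of uniformly bounded geometry, with
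\[
0\le z_i\le1,\qquad\Delta z_i\ge-1,\qquad\Delta\hat z_i\le1.
\]
It suffices to bound $|\nabla z|$ in $B_{1/2}$.

As bounded sub- and supersolutions, $z_i$ and $\hat z_i$ have approximate limits everywhere, and these are upper and lower semicontinuous respectively. Since $z_i=(\hat z_i)_+$, each $z_i$ is continuous.

The measures $\nu_i=\Delta z_i+{\rm d}x$ are nonnegative and satisfy $\nu_i\le\sum_{j\ne i}\nu_j+{\rm d}x$. Let $y\in B_1$ and $s\le s_0$. Testing with a cut-off function gives
\[
\nu_i(B_{s/2}(y))\le Cs^{d-1}\Big(1+s^{-d}\int_{B_s(y)}|\nabla z_i|^2\Big)^{1/2}.
\]
By \eqref{eq:CJK}, the right side is at most $Cs^{d-1}$ for all indices but at most one. The inequality between the measures gives the same bound for the remaining index.

Suppose that $z_i(y)=0$ and $s\le s_0/2$. Let $h\ge0$ be the harmonic replacement of $z_i$ in $B_s(y)$, and let $\mathcal G$ be the Green function of this ball. Summing over dyadic annuli gives $h(y)\le\int\mathcal G(y,\cdot)\,{\rm d}\nu_i\le Cs$. By Harnack's inequality, $z_i\le h+Cs^2\le Cs$ in $B_{s/2}(y)$. So $z_i$ grows at most linearly away from its zero set. In $\{z_i>0\}$ we have $z_i=\hat z_i$, and so $|\Delta z_i|\le1$. The interior gradient estimate now gives $|\nabla z_i|\le C$ a.e.\ in $B_{1/2}$.\qed

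\section{On partitions into smooth cells}\label{app:smooth}

We prove Theorem~\ref{thm:existence}(3). Start from a minimiser of \eqref{eq:relaxed}, and let $O=O_i$ and $u=u_i$ be as in the proof of Proposition~\ref{prop:dominate}. Then $u$ is bounded, and it is smooth in $O$ because it solves the eigenvalue equation there. The compact set $\Gamma=\partial O$ equals $J_u$ up to an $\Hd$-null set. It suffices to find smooth cells compactly contained in $O$ whose eigenvalues exceed $R_\alpha(u)$ by arbitrarily little. Constants here may depend on $u$.

Fix a small $\varepsilon>0$. At $\Hd$-a.e.\ $x\in\Gamma$ there are an approximate tangent plane and one-sided limits $u^\pm(x)$, and $x$ is a Lebesgue point of $\tau(u)$ on $\Gamma$. Take normal coordinates in which this plane is $\{y_d=0\}$. For all small $r$ we have $\Hd(\Gamma\cap B_r)\geq cr^{d-1}$. By Fubini's theorem there is also $s\in(\varepsilon r,2\varepsilon r)$ such that the slab $T=B_r\cap\{|y_d|<s\}$ satisfies
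\[
\int_{\partial T}u^2\le\int_{\Gamma\cap B_r}\tau(u)+C\varepsilon r^{d-1},\qquad\Hd(\Gamma\cap\overline{B_r}\setminus T)\le\varepsilon r^{d-1}.
\]
By the Vitali--Besicovitch theorem, finitely many disjoint such balls cover $\Gamma$ up to measure $\varepsilon$. The part of $\Gamma$ outside their slabs is compact, with measure at most $C\varepsilon$. Cover it by finitely many small balls of total boundary area at most $C\varepsilon$.

Removing the slabs and these last balls from $O$ leaves a compact set $E\subset O$ of finite perimeter, with
\[
|O\setminus E|\le C\varepsilon,\qquad\int_{\partial^*E}u^2\le\int_\Gamma\tau(u)+C\varepsilon.
\]
Approximate $E$ in measure and in perimeter by smooth open sets lying in a fixed compact subset of $O$ \cite[Theorem~3.42]{AFP}. Since $u$ is continuous in $O$, the boundary integrals of $u^2$ converge too. So on some such set the Robin quotient of $u$ is at most $R_\alpha(u)+C(1+\alpha)\varepsilon$, and the same holds on one of its components.\qed

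\begin{thebibliography}{99}

\bibitem{ABD03} G.~Alberti, G.~Bouchitt\'e and G.~Dal Maso, \emph{The calibration method for the Mumford--Shah functional and free-discontinuity problems}, Calc.\ Var.\ Partial Differential Equations \textbf{16} (2003), 299--333.

\bibitem{AFP} L.~Ambrosio, N.~Fusco and D.~Pallara, \emph{Functions of Bounded Variation and Free Discontinuity Problems}, Oxford University Press, 2000.

\bibitem{BoPa18} V.~Bobkov and E.~Parini, \emph{On the higher Cheeger problem}, J.\ London Math.\ Soc.\ (2) \textbf{97} (2018), 575--600.

\bibitem{BuFr19a} D.~Bucur and I.~Fragal\`a, \emph{On the honeycomb conjecture for Robin Laplacian eigenvalues}, Commun.\ Contemp.\ Math.\ \textbf{21} (2019), 1850007.

\bibitem{BuFr19b} D.~Bucur and I.~Fragal\`a, \emph{Proof of the honeycomb asymptotics for optimal Cheeger clusters}, Adv.\ Math.\ \textbf{350} (2019), 97--129.

\bibitem{BFG18} D.~Bucur, I.~Fragal\`a and A.~Giacomini, \emph{Optimal partitions for Robin Laplacian eigenvalues}, Calc.\ Var.\ Partial Differential Equations \textbf{57} (2018), 122.

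\bibitem{BuGi10} D.~Bucur and A.~Giacomini, \emph{A variational approach to the isoperimetric inequality for the Robin eigenvalue problem}, Arch.\ Ration.\ Mech.\ Anal.\ \textbf{198} (2010), 927--961.

\bibitem{BuLu14} D.~Bucur and S.~Luckhaus, \emph{Monotonicity formula and regularity for general free discontinuity problems}, Arch.\ Ration.\ Mech.\ Anal.\ \textbf{211} (2014), 489--511.

\bibitem{CJK02} L.~A.~Caffarelli, D.~Jerison and C.~E.~Kenig, \emph{Some new monotonicity theorems with applications to free boundary problems}, Ann.\ of Math.\ (2) \textbf{155} (2002), 369--404.

\bibitem{CaKr16} L.~A.~Caffarelli and D.~Kriventsov, \emph{A free boundary problem related to thermal insulation}, Comm.\ Partial Differential Equations \textbf{41} (2016), 1149--1182.

\bibitem{CaLi07} L.~A.~Caffarelli and F.-H.~Lin, \emph{An optimal partition problem for eigenvalues}, J.\ Sci.\ Comput.\ \textbf{31} (2007), 5--18.

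\bibitem{CTV05a} M.~Conti, S.~Terracini and G.~Verzini, \emph{On a class of optimal partition problems related to the Fu\v c\'ik spectrum and to the monotonicity formulae}, Calc.\ Var.\ Partial Differential Equations \textbf{22} (2005), 45--72.

\bibitem{CTV05b} M.~Conti, S.~Terracini and G.~Verzini, \emph{A variational problem for the spatial segregation of reaction-diffusion systems}, Indiana Univ.\ Math.\ J.\ \textbf{54} (2005), 779--815.

\bibitem{DCL89} E.~De Giorgi, M.~Carriero and A.~Leaci, \emph{Existence theorem for a minimum problem with free discontinuity set}, Arch.\ Ration.\ Mech.\ Anal.\ \textbf{108} (1989), 195--218.

\bibitem{GrSc92} M.~Gromov and R.~Schoen, \emph{Harmonic maps into singular spaces and $p$-adic superrigidity for lattices in groups of rank one}, Publ.\ Math.\ IH\'ES \textbf{76} (1992), 165--246.

\bibitem{HHT09} B.~Helffer, T.~Hoffmann-Ostenhof and S.~Terracini, \emph{Nodal domains and spectral minimal partitions}, Ann.\ Inst.\ H.~Poincar\'e Anal.\ Non Lin\'eaire \textbf{26} (2009), 101--138.

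\bibitem{KeRi} J.~B.~Kennedy and J.~P.~Ribeiro, \emph{Cheeger cuts and Robin spectral minimal partitions of metric graphs}, J.\ Anal.\ Math.\ (2025); arXiv:2310.02701.

\bibitem{TeZh11} E.~V.~Teixeira and L.~Zhang, \emph{Monotonicity theorems for Laplace Beltrami operator on Riemannian manifolds}, Adv.\ Math.\ \textbf{226} (2011), 1259--1284; arXiv:0812.0229.

\end{thebibliography}

\end{document}
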